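\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\title[Homogeneous spaces of complexity one]{A short proof of the
classification of affine homogeneous spaces of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous spaces, complexity, generic stabilizer, spherical subgroups}
\subjclass[2020]{Primary 14M17; Secondary 14M27, 17B20}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}
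\newcommand{\LL}{\mathsf{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
Affine homogeneous spaces of complexity one for semisimple groups were
classified by Arzhantsev and Chuvashova. We deduce the classification from
the known case of simple groups by means of a single additive formula for
the complexity. The argument also yields the Brion--Mikityuk list of
spherical spaces, and one series of complexity one that is missing from the
original table.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero, $G$ a
connected reductive group over $\KK$, and $B$ a Borel subgroup. The
\emph{complexity} of a homogeneous space $G/H$ is the least codimension of
a $B$-orbit in $G/H$ or, equivalently, of an $H$-orbit in
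$G/B$~\cite{LV}, \cite{Vi}. Its \emph{rank} is the rank of the group of
weights of $B$-eigenfunctions in $\KK(G/H)$. Spaces of complexity zero are
called \emph{spherical}. For these spaces and for spaces of complexity one,
equivariant embeddings can be described
combinatorially~\cite{LV}, \cite{Ti1}, which is one reason to have lists of
them.

We consider affine spaces, that is, reductive subgroups $H$. For simple $G$
the spherical ones were found by Kr\"amer~\cite{Kr}, and those of
complexity one by Panyushev~\cite{P2}; see also~\cite[\S10]{Ti2}. The
passage to semisimple groups was made by Mikityuk~\cite{Mi} and
Brion~\cite{Br} in complexity zero, and by Arzhantsev and
Chuvashova~\cite{AC} in complexity one. The proof in~\cite{AC} attaches the
simple factors of $G$ one at a time and tests the resulting spaces. It uses
the Brion--Mikityuk list, Elashvili's tables of generic stabilizers, and
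two formulas of Panyushev. Another route was indicated by
Losev~\cite[\S5]{Lo}. It goes through his classification of all essential
subalgebras, which rests on the theory of indices of modules and
subalgebras.

Our aim is a shorter proof of the theorem of~\cite{AC}. Let $\g_i$ be the
simple ideals of $\g$, and let $\fk$ be the sum of those simple ideals of
$\h$ that lie in no single $\g_i$. We show that for all the pairs that have
to be considered, apart from one spherical family,
\[
c(\g,\h)=\sum_i c(\g_i,\h\cap\g_i)-\dim\fk .
\]
The terms on the right are found in one pass through the lists of Kr\"amer
and Panyushev. What remains is a count, which proves both that the final
list is complete and that its members have complexity one. There is no
induction, and no case-by-case computation of stabilizers for non-simple
$\g$. Besides the two lists, we use only Panyushev's general formula
(Theorem~\ref{pan}) and standard facts on representations.

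The result is Theorem~\ref{main}. It covers the thirty items
of~\cite[Table~4]{AC}, with their generic stabilizers and ranks. It also
contains the series
\begin{equation}\label{new}
(\so_{n+4}\oplus\ssp_{2l+2},\
\so_n\oplus\ssl_2\oplus\ssl_2\oplus\ssp_{2l}),\qquad n\ge3,\ l\ge0,
\end{equation}
in which one ideal of $\so_4=\ssl_2\oplus\ssl_2$ is identified with
$\ssp_2\subseteq\ssp_{2l+2}$. This series has to be added to that table;
see Remark~1. (We refer to the arXiv version of~\cite{AC}.)

Several ingredients come from earlier work. Building pairs by identifying
simple ideals goes back to~\cite{Mi}. Our admissible components are the
valent and 1-valent components of~\cite{AC}. The test $\Delta\le1$ in
Step~1, the decomposition~\eqref{iso}, and the idea of projecting the
generic stabilizer to an $\ssl_2$-ideal also appear there. Generic
stabilizers of the simple constituents are used in a similar way for real
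spherical pairs in~\cite{KKPS}. Lemmas~\ref{ideal} and~\ref{cent} are
standard; compare~\cite[2.4, 2.5, 2.13, 4.3]{Lo}. The vanishing statement
of Proposition~\ref{exact} can be read off from Losev's
classification~\cite[Theorem~1.3]{Lo}. Here it is proved directly, and no
result of~\cite{AC} or~\cite{Lo} is used.

\section{Some facts about complexity and generic stabilizers}

The complexity and the rank depend only on the Lie algebras, and the centre
of $G$ acts trivially on $G/B$. So by a \emph{pair} $(\g,\h)$ we mean a
semisimple Lie algebra together with a reductive subalgebra, that is, the
Lie algebra of a reductive subgroup. Its complexity is written $c(\g,\h)$.
The description by orbits in $G/B$ shows that $c$ is additive on direct sums
of pairs and does not increase when $\h$ is enlarged.

The \emph{components} of a reductive algebra $\fr$ are its simple
non-commutative ideals. We write $N(\fr)$ for the number of positive roots
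and $b(\fr)=N(\fr)+\rk\fr$ for the dimension of a Borel subalgebra. Thus
$\dim\fr=N(\fr)+b(\fr)$. The \emph{generic stabilizer} $\s$ of a pair is the
stabilizer in $\h$ of a generic vector of $\g/\h$.

\begin{theorem}[{\cite[Theorem~3]{P1}}]\label{pan}
The subalgebra $\s$ is reductive, and
\[
c(\g,\h)=N(\g)-\dim\h+b(\s),\qquad \rk(\g,\h)=\rk\g-\rk\s .
\]
\end{theorem}

\begin{theorem}[\cite{Kr}, \cite{P2}]\label{simple}
Let $\g$ be simple, let $\h\ne\g$ be non-commutative, and let
$c(\g,\h)\le1$. Then the pair is isomorphic to one in Table~1. In Parts I,
II and IV of that table the complexity is as indicated.
\end{theorem}

Let $\h=\fk\oplus\h'$ be a sum of two reductive ideals. We call
\[
w(\fk)=c(\g,\h')
\]
the \emph{weight} of $\fk$ in the pair $(\g,\h)$. A subscript $\fk$ denotes
the projection to $\fk$ along $\h'$.

\begin{lemma}\label{ideal}
The generic stabilizer of $(\g,\h')$ is $\s'=\s\cap\h'$, and
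\[
w(\fk)=c(\g,\h)+\dim\fk-b(\s_\fk).
\]
In particular, $w(\fk)\ge N(\fk)$.
\end{lemma}

\begin{proof}
The $\h'$-modules $\g/\h'$ and $\g/\h$ differ by a trivial summand, whence
the first claim. Since $\s$ is reductive and $\s/\s'\cong\s_\fk$, we have
$b(\s)=b(\s')+b(\s_\fk)$. Now apply Theorem~\ref{pan} to both pairs. The
last claim follows from $b(\s_\fk)\le b(\fk)$.
\end{proof}

\begin{lemma}\label{cent}
Let $\fr$ be a proper reductive subalgebra of a simple algebra $\fa$. Then
a generic element of $\fa$ has zero centralizer in $\fr$.
\end{lemma}

\begin{proof}
By semicontinuity it suffices to find one such element. Let
$\fa=\fr\oplus\fp$ as an $\fr$-module. Take $x\in\fr$ whose centralizer in
$\fr$ is a Cartan subalgebra $\ft$, and $y\in\fp$ with a non-zero
coordinate in every weight space of $\ft$. The centralizer of $x+y$ in $\fr$
lies in $\ft$ and annihilates $\fp$. But the annihilator of $\fp$ in $\fr$
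is a proper ideal of $\fa$, so it is zero.
\end{proof}

\section{Blocks of a reductive subalgebra}

Let $\g_1,\dots,\g_s$ be the components of $\g$, and let $\h_i$ be the
projection of $\h$ to $\g_i$. The pairs $(\g_i,\h_i)$ are the \emph{blocks}
of $(\g,\h)$. We write $\s_i$ and $w_i$ for the generic stabilizer and the
weights in the $i$th block. A component $\fa$ of $\h$ \emph{belongs} to this
block if its projection to $\g_i$ is non-zero. We then identify $\fa$ with
this projection. Every component of $\h_i$ arises in this way exactly once.
Let $d(\fa)$ be the number of blocks to which $\fa$ belongs, and call $\fa$
\emph{shared} if $d(\fa)\ge2$.

As in~\cite{AC}, a pair is \emph{indecomposable} if it is not a direct sum
of two non-zero pairs, and \emph{saturated} if the centre of $\h$ is the sum
of its projections to the $\g_i$. A saturated $\h$ is obtained from
$\bigoplus\h_i$ by replacing the $d(\fa)$ copies of each shared component
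with their diagonal. Let $\Gamma$ be the graph whose vertices are the blocks
and the shared components, each component being joined to the blocks to
which it belongs. A saturated pair is indecomposable if and only if $\Gamma$
is connected.

\begin{proposition}\label{lower}
Let $(\g,\h)$ be saturated. Let $\fk$ be the sum of some shared components,
and $\fk_i$ its projection to $\g_i$. Then
\begin{equation}\label{ineq}
c(\g,\h)\ge\sum_{i=1}^s w_i(\fk_i)-\dim\fk .
\end{equation}
If $\fk$ contains all shared components, the two sides differ by
$b(\s_\fk)$.
\end{proposition}

\begin{proof}
Suppose first that $\fk$ contains all shared components. Write
$\h_i=\fk_i\oplus\h_i'$. Then $\h=\fk\oplus\bigoplus\h_i'$, so
$w(\fk)=\sum w_i(\fk_i)$, and Lemma~\ref{ideal} gives the assertion. In
general, replace each shared component outside $\fk$ with the sum of its
projections. This preserves the blocks, does not increase the complexity,
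and leads to the first case.
\end{proof}

Suppose that $c(\g,\h)\le1$. Taking $\fk=0$, we see that all blocks have
complexity at most one. Taking for $\fk$ one shared component $\fa$, we get
\begin{equation}\label{star}
\sum w_i(\fa)\le\dim\fa+1,
\end{equation}
where the sum is over the blocks to which $\fa$ belongs. There are at least
two terms, and each is at least $N(\fa)$. Hence each is at most $b(\fa)+1$.

Accordingly, we call a component $\fa$ of a block \emph{admissible} if the
block has complexity at most one and $w(\fa)\le b(\fa)+1$. We have shown
that in a saturated pair of complexity at most one, every shared component
is admissible in all its blocks.

\section{The classification}

An admissible component $\fa$ is called \emph{light}, \emph{medium} or
\emph{heavy} if its weight is $N(\fa)$, $b(\fa)$ or $b(\fa)+1$
respectively. For $\ssl_2$ these weights are $1$, $2$ and $3$.

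\medskip
{\it Step 1. The admissible components are those of Table~2. In particular,
each is light, medium or heavy.}

In this step $\g$ is simple, $c=c(\g,\h)\le1$ and $\h=\fa\oplus\h'$. Put
$e=w(\fa)-b(\fa)$, so that admissibility means $e\le1$. Theorem~\ref{pan}
for $(\g,\h')$ gives
\[
e=\Delta+b(\s'),\qquad\text{where}\quad \Delta=N(\g)+N(\fa)-\dim\h .
\]
If $\h=\g$, then $w(\fa)=N(\fa)$, which gives L2 and the case $n=0$ of L1.
Otherwise the pair is in one of the four parts of Table~1.

\smallskip
\emph{Part I.} Series 1--4 are symmetric in $m$ and $n$, so we may take for
$\fa$ the first summand, or an ideal of it when this summand is $\so_4$.
Let $V$ be the standard module of the second summand. Up to a trivial
module, $\g/\h$ restricts to it as $m(V\oplus V^*)$ in series 1 and~2, as
$mV$ in series~3, and as $2mV$ in series~4. With $k=\min(m,n)$, the values
for the first summand are therefore as follows.
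\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \Delta & \s' & e\\ \hline
1 & \frac12(n-1)(2m-n-2) & \gl_{n-k} & \frac12(k-1)(2m-k-2)\\
2 & \frac12(n-1)(2m-n-2)+1 & \ssl_{n-k} & \frac12(k-1)(2m-k-2)+\delta_n^k\\
3 & \lfloor\frac{(m-1)^2}4\rfloor-\lfloor\frac{(m-n)^2}4\rfloor & \so_{n-k}
  & \lfloor\frac{(m-1)^2}4\rfloor-\lfloor\frac{(m-k)^2}4\rfloor\\
4 & n(2m-n-1)-m & \ssp_{2n-2k} & k(2m-k-1)-m
\end{array}
\]
When the first summand is simple, the solutions of $e\le1$ are:
\begin{itemize}
\item series 1: $n=1$ or $m\le3$ (rows M1, M3, H14);
\item series 2: $n=1$, or $m=2$, or $m=3<n$ (rows M2, H2, H13, H15);
\item series 3: $n=1$ or $m=3$ (rows M4, H3);
\item series 4: $m\le2$ or $(m,n)=(3,1)$ (rows L1, M5, H16).
\end{itemize}
Now let the first summand be $\so_4$. For $n=1,2$ the pair is
$(\ssp_4,\ssl_2\oplus\ssl_2)$ or $(\ssl_4,\ssl_2\oplus\gl_2)$, and has been
treated. For $n\ge3$ the formula gives $w(\so_4)=4+2=\dim\so_4$. By
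Lemma~\ref{ideal}, $\s$ projects trivially to $\so_4$, and both ideals of
$\so_4$ have weight~$3$. This is H4.

In series 5, the component $\ssp_{2n}$ with $n\ge2$ has $\Delta=3n-2>1$. For
$\fa=\ssl_2$, the $\h'$-module $\g/\h$ contains two copies of $\KK^2$.
Their generic stabilizer in $\h'=\ssl_2\oplus\ssp_{2n}$ is $\ssp_{2n}$,
which acts on the rest as on $4\KK^{2n}$. So $\s'=\ssp_{2n-4}$ and
$e=(-n^2+3n-1)+(n-1)(n-2)=1$. This is H6.

\smallskip
\emph{Part II.} Here $\dim\h=N(\g)-c$, so $\s=0$ and $e=c+N(\fa)$. Thus $\fa$
is admissible exactly when $c=0$ and $\fa\cong\ssl_2$. This gives H1, H5 and
H7--H9.

\smallskip
\emph{Part III.} Here $\h$ has one component, and $\Delta\ge2$ except for
$(\so_7,G_2)$ and $(G_2,\ssl_3)$. For these two pairs $\h'=0$ and
$e=\Delta=1$. This gives H17 and H18.

\smallskip
\emph{Part IV.} The larger component has $\Delta>1$. Let $\fa=\ssl_2$. Then
$\g/\h=\mathrm{Hom}(\KK^2,W)$, where $W$ is $\Lambda^3\KK^6$, a half-spin
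module of $\so_{12}$, or the $56$-dimensional module of $E_7$. Each of these
is irreducible and symplectic, and carries a non-zero invariant quartic
form $f$; see~\cite{SK}. The form $f$ is irreducible, because its factors are
invariant and $W$ has no invariants of degree one or two. Hence for a generic
$v\colon\KK^2\to W$ the binary quartic $f\circ v$ has four distinct roots.
Since $\s_\fa$ annihilates this quartic, $\s_\fa=0$ and $w(\fa)=3$. This
gives H10--H12.

\medskip
From now on $(\g,\h)$ is any saturated indecomposable pair with $s\ge2$
whose shared components are admissible in all their blocks. We write
$c=c(\g,\h)$, and $\fk$ denotes the sum of all shared components.

\medskip
{\it Step 2. Inequality~\eqref{ineq} is almost always an equality.}

\begin{proposition}\label{exact}
If there are two blocks and one shared component, and this component is
light in both, then $c=0$. In all other cases $\s_\fk=0$, and so
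\begin{equation}\label{eq}
c=\sum_{i=1}^s w_i(\fk_i)-\dim\fk .
\end{equation}
\end{proposition}

\begin{proof}
The inclusions $\h\subseteq\bigoplus\h_i\subseteq\g$ give an isomorphism of
$\h$-modules
\begin{equation}\label{iso}
\g/\h\cong\bigoplus_i\g_i/\h_i\ \oplus\ \bigoplus_\fa\fa^{\oplus(d(\fa)-1)}.
\end{equation}
So $\s$ projects into each $\s_i$, and for each shared $\fa$ the algebra
$\s_\fa$ commutes with $d(\fa)-1$ generic elements of $\fa$. These elements
are chosen independently of each other and of the $\s_i$. Denote the first
one by $x_\fa$. Its centralizer in $\fa$ is a Cartan subalgebra. In the case
singled out in the statement, Proposition~\ref{lower} therefore gives
$c\le2N(\fa)-\dim\fa+\rk\fa=0$.

In the other cases we show that $\s_\fa=0$ for every shared $\fa$. If
$d(\fa)\ge3$, apply Lemma~\ref{cent} to the centralizer of $x_\fa$ and the
second generic element.

Suppose that $\fa$ is not light in some block $i$. Then
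$w_i(\fa)>c(\g_i,\h_i)+N(\fa)$, because the blocks M1--M5 are spherical and
$b(\fa)>N(\fa)$. So $(\s_i)_\fa\ne\fa$ by Lemma~\ref{ideal}, and
Lemma~\ref{cent} applies to $(\s_i)_\fa$ and $x_\fa$.

Finally, let $\fa$ belong to two blocks and be light in both. As $\Gamma$ is
connected, one of them, say the $i$th, has another shared component $\fa'$.
This block is L1, with $\h_i=\fa\oplus\fa'=\ssl_2\oplus\ssp_{2n}$. As an
$\fa$-module, $\g_i/\h_i$ is the sum of $2n$ copies of $\KK^2$. Hence
$\s_i\cap\fa=0$, and $\s_i$ projects injectively to $\fa'$. Also $\s_i$
projects onto $\fa$, by Lemma~\ref{ideal}. So the centralizer $\fr$ of
$x_\fa$ in $\s_i$ is a proper reductive subalgebra of $\s_i$, and its image
in $\fa'$ is proper as well. By Lemma~\ref{cent}, no non-zero element of
$\fr$ commutes with $x_{\fa'}$. Thus $\s$ projects trivially to $\h_i$.
\end{proof}

{\it Step 3. All shared components are isomorphic to $\ssl_2$.}

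Let there be $t$ of them, with $t_i$ belonging to the $i$th block, and let
$p_i\in\{1,2,3\}$ be the weight of one of these $t_i$ components. In each
row of Table~2, the algebra $\s'$ projects trivially to every
$\ssl_2$-component of $\h'$. So Lemma~\ref{ideal}, applied to the pair
$(\g_i,\h')$ of that row, gives $w_i(\fk_i)=p_i+3(t_i-1)$. Let
$\gamma=\sum t_i-s-t+1$ be the number of independent cycles of $\Gamma$.
Then~\eqref{eq} becomes
\[
c=p_1+\dots+p_s-3+3\gamma .
\]
Since $s\ge2$, we conclude that \emph{$c=1$ if and only if $\Gamma$ is a
tree and $p_1+\dots+p_s=4$}.

We list these trees. Among the blocks with $p_i\le2$, only
$(\ssp_4,\ssl_2\oplus\ssl_2)$ and $(\ssl_4,\ssl_2\oplus\gl_2)$ have more
than one $\ssl_2$-component, and each has two. In a tree
$\sum(d(\fa)-1)=s-1$. So the numbers $d(\fa)$ are $(2)$ for $s=2$; $(3)$ or
$(2,2)$ for $s=3$; and $(4)$, $(3,2)$ or $(2,2,2)$ for $s=4$. The partitions
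\[
3+1,\qquad 2+2,\qquad 2+1+1,\qquad 1+1+1+1
\]
thus give, in this order, item 1 with $\fa=\ssl_2$, item 2, items 3--5 and
items 6--8 of Table~3.

\medskip
{\it Step 4. Some shared component $\fa$ has rank $r\ge2$.}

Assume $c\le1$ and put $N=N(\fa)$. Then $N\ge r+1$, with equality only for
$\ssl_3$. Each term of~\eqref{star} is $N$, $N+r$ or $N+r+1$, and the sum is
at most $2N+r+1$. The only block in which $\fa$ is light is $(\fa,\fa)$.

If $d(\fa)\ge3$, it follows that $\fa=\ssl_3$ and that there are exactly
three terms, all equal to $N$. This is item~9, and $c=9-8=1$ by~\eqref{eq}.

Let $d(\fa)=2$. As $2(N+r)>2N+r+1$, one of the two blocks is $(\fa,\fa)$.
Let the other be $(\g_2,\h_2)$. If it has no further shared component, then
$s=2$. By Proposition~\ref{exact}, $c=1$ if $\fa$ is heavy in $\h_2$, and
$c=0$ otherwise. This gives the rest of item~1.

Suppose that $\h_2$ has a second shared component $\fa'$. Then the block is
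M5, H14, H15 or H16, and $\h_2=\fa\oplus\fa'\oplus\z$, where $\z$ is the
centre. Apply~\eqref{ineq} to $\fa\oplus\fa'$. The first block contributes
$N(\fa)$, the second at least $N(\g_2)-\dim\z$, and every other block to
which $\fa'$ belongs at least $N(\fa')$. Therefore
\[
c\ge N(\g_2)-b(\h_2).
\]
In the four cases the right side equals $3n-2$ ($n\ge1$), $2n-2$ ($n\ge2$),
$2n-1$ ($n\ge4$) and $2$. So the block is $(\ssp_6,\ssp_4\oplus\ssl_2)$ and
all our estimates are equalities. In particular, $\fa'=\ssl_2$ belongs to
exactly one more block and is light there. That block is
$(\ssp_{2l+2},\fa'\oplus\ssp_{2l})$ with $l\ge0$.

If $\ssp_{2l}$ were a shared component, it would belong to a fourth block,
and~\eqref{ineq} for $\fa\oplus\fa'\oplus\ssp_{2l}$ would give
\[
c\ge4+9+(l+1)^2+l^2-13-(2l^2+l)=l+1\ge2 .
\]
Hence $s=3$. This is item~10, and $c=4+9+1-13=1$ by~\eqref{eq}.

\medskip
It remains to see that the data in Table~3 determine the pair. Components of
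a block that give the same row of Table~2 are interchanged by automorphisms
of the block: one permutes equal summands of the standard module, or
applies a reflection in $\KK^4$ to interchange the ideals of $\so_4$. The
identifications between the copies of a shared component $\fa$ do not matter
either. If $\fa=\ssl_2$, every automorphism of $\fa$ is inner, and extends
to an automorphism of the block that fixes the complementary ideal
pointwise. If $\rk\fa\ge2$, all blocks of $\fa$ but at most one are
$(\fa,\fa)$, and there every automorphism of $\fa$ is available.

Finally, for the pairs of Table~3 we have $\s_\fk=0$. By Lemma~\ref{ideal},
$\s$ is the sum of the generic stabilizers of the pairs
$(\g_i,\h\cap\g_i)$. A block with two shared components contributes zero,
since there $\h\cap\g_i$ is $0$ or $\cc$. We have obtained the following
result.

\begin{theorem}\label{main}
Let $\g$ be semisimple and not simple. Up to automorphisms of $\g$, the
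indecomposable saturated pairs $(\g,\h)$ of complexity one are exactly the
pairs of Table~3. The generic stabilizer $\s$ of such a pair is the sum of
the algebras $\s'$ of Table~2 over the blocks with one shared component, and
the rank is $\rk\g-\rk\s$.
\end{theorem}

Steps 3 and 4 also find the pairs with $c=0$. In the notation of Table~3
they are $\LL(\fa)\LL(\fa)$ and $\LL(\fa)\MM(\fa)$ with arbitrary $\fa$, and
$\LL(\fa)\LL(\fa)\LL(\fa)$ and $\LL(\fa)\LL(\fa,\fa')\LL(\fa')$ with
$\fa\cong\fa'\cong\ssl_2$. This is the list of Brion and Mikityuk.

\medskip
{\it Remark 1.} The last columns of Tables 2 and 3 match our list
with~\cite[Table~4]{AC}. Item~2 of that table stands for two series, since
either $\ssl_2$ in $G_2$ can be shared. Row H4 gives the
series~\eqref{new}, which has no counterpart there.

The case $n=4$, $l=0$ can be checked by hand. The symmetric subalgebra
$\ssl_2^{\oplus4}\subset\so_8$ has dimension $12$, and its group has an open
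orbit in the $12$-dimensional flag variety $F$ of $\so_8$. Let the group
act on $\mathbb P^1$ through one factor. Its generic orbits in
$F\times\mathbb P^1$ have codimension one, so
$c(\so_8\oplus\ssl_2,\ssl_2^{\oplus4})=1$. In~\cite[Table~4]{AC} the algebra
$\g$ has a component $\so_8$ only in item~7, and there $\h$ contains
$\so_5$.

\medskip
{\it Remark 2.} Lemma~\ref{ideal} also gives the reduction of arbitrary
pairs to saturated ones, which~\cite{AC} attributes to Timashev. Let $\z$ be
the centre of $\h$, and $\tilde\z$ the sum of its projections to the $\g_i$.
Then $\tilde\h=\h+\tilde\z$ is saturated. Let $\fp$ be the projection to
$\tilde\z$ of the generic stabilizer of $(\g,\tilde\h)$. Applying the lemma
to a complement of $\z$ in $\tilde\z$, we get
$c(\g,\h)=c(\g,\tilde\h)+\dim\tilde\z/(\z+\fp)$.

\medskip
{\bf Notation for the tables.} The symbol $\cc$ stands for a
one-dimensional central ideal, $\gl_n=\ssl_n\oplus\cc$, and $\delta_i^j$ is
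the Kronecker symbol. A classical algebra with non-positive index is zero.
Embeddings are the standard ones of~\cite{Kr} and~\cite{P2}, and $\spin_7$
is $\so_7$ embedded by its spin representation.

Table~1 is the union of the lists of Kr\"amer and Panyushev, regrouped and
with low-rank repetitions removed. In Part~III a summand in square brackets
may be omitted. The value of $\Delta$ is given with this summand present,
and increases by one when it is omitted.

In Table~2 the block is $(\g,\fa\oplus\h')$. In rows H10--H12 the algebra
$\s'=\s$ is read from the Satake diagram of the symmetric
pair~\cite{OV}. These three entries are needed only for the last sentence
of Theorem~\ref{main}.

In Table~3 a pair is given by the list of its blocks, and components denoted
by the same letter are identified. Each occurrence of $\LL(\fa)$,
$\MM(\fa)$ or $\HH(\fa)$ stands for an arbitrary entry of Table~2 in which
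$\fa$ is light, medium or heavy. Different occurrences are chosen
independently. For $\fa\cong\fa'\cong\ssl_2$ we put
\[
\LL(\fa,\fa')=(\ssp_4,\fa\oplus\fa'),\qquad
\MM(\fa,\fa')=(\ssl_4,\fa\oplus\fa'\oplus\cc).
\]

\clearpage
\begin{center}
{\large Table 1. Pairs of complexity at most one with $\g$ simple}

\bigskip
\small\renewcommand{\arraystretch}{1.2}

Part I \ ($m,n\ge1$)

\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
 & $\g$ & $\h$ & $c$\\ \hline
1 & $\ssl_{m+n}$ & $\ssl_m\oplus\gl_n$ & $0$\\
2 & $\ssl_{m+n}$ & $\ssl_m\oplus\ssl_n$ & $\delta_m^n$\\
3 & $\so_{m+n}$, $m+n\ge5$ & $\so_m\oplus\so_n$ & $0$\\
4 & $\ssp_{2m+2n}$ & $\ssp_{2m}\oplus\ssp_{2n}$ & $0$\\
5 & $\ssp_{2n+4}$ & $\ssl_2\oplus\ssl_2\oplus\ssp_{2n}$ & $1$\\ \hline
\end{tabular}

\bigskip
Part II \ ($\dim\h=N(\g)-c$)

\smallskip
\begin{tabular}{|c|lll|}
\hline
$c=0$ & $(\ssl_n,\so_n)$, $n=3$ or $n\ge5$ & $(\ssl_{2n+1},\ssp_{2n})$, $n\ge2$
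      & $(E_6,\ssp_8)$\\
      & $(\so_{2n+1},\gl_n)$, $n\ge2$ & $(\ssp_{2n},\gl_n)$, $n\ge3$
      & $(E_7,\ssl_8)$\\
      & $(G_2,\ssl_2\oplus\ssl_2)$ & $(F_4,\ssl_2\oplus\ssp_6)$
      & $(E_8,\so_{16})$\\ \hline
$c=1$ & $(\so_{2n+1},\ssl_n)$, $n\ge2$ & $(\ssp_{2n},\ssl_n)$, $n\ge2$
      & $(\so_9,G_2\oplus\cc)$\\
      & $(\ssl_6,\ssp_4\oplus\ssl_2\oplus\cc)$ & $(\so_{11},\so_3\oplus\spin_7)$
      & $(\ssp_4,\text{principal }\ssl_2)$\\ \hline
\end{tabular}

\bigskip
Part III

\smallskip
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$\g$ & $\h$ & & $\Delta$ & $\g$ & $\h$ & $\Delta$\\ \hline
$\ssl_{2n}$ & $\ssp_{2n}$ & $n\ge3$ & $n(n-2)$
 & $\so_{10}$ & $\spin_7\,[\oplus\,\cc]$ & $7$\\
$\ssl_{2n+1}$ & $\ssp_{2n}\oplus\cc$ & $n\ge2$ & $n^2-1$
 & $G_2$ & $\ssl_3$ & $1$\\
$\ssl_{n+2}$ & $\ssl_n\oplus\cc\,[\oplus\,\cc]$ & $n\ge2$ & $n$
 & $F_4$ & $\so_9$ & $4$\\
$\so_{2n}$ & $\ssl_n\,[\oplus\,\cc]$ & $n\ge4$ & $n(n-3)/2$
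 & $F_4$ & $\so_8$ & $8$\\
$\so_{n+2}$ & $\so_n$ & $n\ge5$ & $\lceil n/2\rceil$
 & $E_6$ & $F_4$ & $8$\\
$\ssp_{2n+2}$ & $\ssp_{2n}\,[\oplus\,\cc]$ & $n\ge2$ & $n$
 & $E_6$ & $\so_{10}\,[\oplus\,\cc]$ & $10$\\
$\so_7$ & $G_2$ & & $1$ & $E_6$ & $\so_9\oplus\cc$ & $15$\\
$\so_8$ & $G_2$ & & $4$ & $E_7$ & $E_6\,[\oplus\,\cc]$ & $20$\\
$\so_9$ & $\spin_7$ & & $4$ & & & \\ \hline
\end{tabular}

\bigskip
Part IV \ ($c=0$)

\smallskip
\begin{tabular}{|c|c|c|}
\hline
$\g$ & $\h$ & $\Delta$ for the larger component\\ \hline
$E_6$ & $\ssl_2\oplus\ssl_6$ & $13$\\
$E_7$ & $\ssl_2\oplus\so_{12}$ & $24$\\
$E_8$ & $\ssl_2\oplus E_7$ & $47$\\ \hline
\end{tabular}
\end{center}

\clearpage
\begin{center}
{\large Table 2. Admissible components: light (L), medium (M), heavy (H)}

\medskip
\small
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\g$ & $\fa$ & $\h'$ & & $\s'$ & item in \cite{AC}\\ \hline
L1 & $\ssp_{2n+2}$ & $\ssl_2$ & $\ssp_{2n}$ & $n\ge0$ & $\ssp_{2n-2}$ & \\
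L2 & $\fa$ & $\fa$ & $0$ & $\rk\fa\ge2$ & $0$ & \\ \hline
M1 & $\ssl_{n+2}$ & $\ssl_2$ & $\gl_n$ & $n\ge1$ & $\gl_{n-2}$ & \\
M2 & $\ssl_{n+2}$ & $\ssl_2$ & $\ssl_n$ & $n\ge3$ & $\ssl_{n-2}$ & \\
M3 & $\ssl_{m+1}$ & $\ssl_m$ & $\cc$ & $m\ge3$ & $0$ & \\
M4 & $\so_{m+1}$ & $\so_m$ & $0$ & $m\ge5$ & $0$ & \\
M5 & $\ssp_{2n+4}$ & $\ssp_4$ & $\ssp_{2n}$ & $n\ge1$ & $\ssp_{2n-4}$ & \\ \hline
H1 & $\ssl_3$ & $\so_3$ & $0$ & & $0$ & 1\\
H2 & $\ssl_4$ & $\ssl_2$ & $\ssl_2$ & & $0$ & 12\\
H3 & $\so_{n+3}$ & $\so_3$ & $\so_n$ & $n\ge2$ & $\so_{n-3}$ & 7\\
H4 & $\so_{n+4}$ & $\ssl_2\subset\so_4$ & $\ssl_2\oplus\so_n$ & $n\ge3$
   & $\so_{n-4}\subset\so_n$ & none\\
H5 & $\so_5$ & $\ssl_2\subset\so_4$ & $\cc$ & & $0$ & 22\\
H6 & $\ssp_{2n+4}$ & $\ssl_2$ & $\ssl_2\oplus\ssp_{2n}$ & $n\ge1$
   & $\ssp_{2n-4}\subset\ssp_{2n}$ & 18\\
H7 & $G_2$ & long $\ssl_2$ & $\ssl_2$ & & $0$ & 2\\
H8 & $G_2$ & short $\ssl_2$ & $\ssl_2$ & & $0$ & 2\\
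H9 & $F_4$ & $\ssl_2$ & $\ssp_6$ & & $0$ & 3\\
H10 & $E_6$ & $\ssl_2$ & $\ssl_6$ & & $\cc\oplus\cc$ & 4\\
H11 & $E_7$ & $\ssl_2$ & $\so_{12}$ & & $\ssl_2\oplus\ssl_2\oplus\ssl_2$ & 5\\
H12 & $E_8$ & $\ssl_2$ & $E_7$ & & $\so_8$ & 6\\
H13 & $\ssl_{m+1}$ & $\ssl_m$ & $0$ & $m\ge2$ & $0$ & 11, 27\\
H14 & $\ssl_{n+3}$ & $\ssl_3$ & $\gl_n$ & $n\ge2$ & $\gl_{n-3}$ & 25\\
H15 & $\ssl_{n+3}$ & $\ssl_3$ & $\ssl_n$ & $n\ge4$ & $\ssl_{n-3}$ & 26\\
H16 & $\ssp_8$ & $\ssp_6$ & $\ssl_2$ & & $0$ & 28\\
H17 & $\so_7$ & $G_2$ & $0$ & & $0$ & 29\\
H18 & $G_2$ & $\ssl_3$ & $0$ & & $0$ & 24\\ \hline
\end{tabular}

\bigskip\bigskip
{\large Table 3. Pairs of complexity one}

\medskip
\begin{tabular}{|c|l|c|c|}
\hline
 & blocks & shared components & items in \cite{AC}\\ \hline
1 & $\LL(\fa)\ \HH(\fa)$ & as in H1--H18 & see Table 2\\
2 & $\MM(\fa)\ \MM(\fa)$ & $\ssl_2$ & 8, 9, 10\\
3 & $\MM(\fa)\ \LL(\fa)\ \LL(\fa)$ & $\ssl_2$ & 14, 15\\
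4 & $\MM(\fa)\ \LL(\fa,\fa')\ \LL(\fa')$ & $\ssl_2$ & 16, 17\\
5 & $\LL(\fa)\ \MM(\fa,\fa')\ \LL(\fa')$ & $\ssl_2$ & 13\\
6 & $\LL(\fa)\ \LL(\fa)\ \LL(\fa)\ \LL(\fa)$ & $\ssl_2$ & 19\\
7 & $\LL(\fa)\ \LL(\fa)\ \LL(\fa,\fa')\ \LL(\fa')$ & $\ssl_2$ & 20\\
8 & $\LL(\fa)\ \LL(\fa,\fa')\ \LL(\fa',\fa'')\ \LL(\fa'')$ & $\ssl_2$ & 21\\
9 & $\LL(\fa)\ \LL(\fa)\ \LL(\fa)$ & $\ssl_3$ & 30\\
10 & $\LL(\fa)\ (\ssp_6,\fa\oplus\fa')\ \LL(\fa')$
   & $\fa=\ssp_4$, $\fa'=\ssl_2$ & 23\\ \hline
\end{tabular}
\end{center}

\clearpage
\end{document}
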